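# Optimal regularity for Hamilton–Jacobi–Bellman equations with convex gradient constraints and Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $C^{1,1}$ estimates for viscosity solutions of $\max\{F(D^2u,x)-f(x),H(Du)\}=0$, where $F$ is convex and uniformly elliptic and $F,f$ are only Hölder continuous in $x$. For uniformly convex $H$ the estimate is purely interior and needs no smoothness of $H$. For arbitrary convex $H$ it holds up to the boundary, given $C^{2,\alpha}$ boundary data and a strict subsolution. This removes the assumption, made by Hynd and Mawi and by Safdari, that $F$ is independent of $x$.

## 1. Introduction

### Known results

Consider
$$\max\{F(D^2u,x)-f(x),\,H(Du)\}=0\quad\text{in }\Omega\subset\mathbb R^n,\qquad n\ge2. \tag{1.1}$$

For linear $F$ with smooth coefficients and the constraint $|Du|\le g$, the $W^{2,\infty}$ theory is due to Evans [E], Wiegner [W] and Ishii–Koike [IK]. Yamada [Y] treated maxima of finitely many such operators, and Hynd [H] treated linear $F$ with uniformly convex $H$. For general convex $F$, the best results I know are the following.

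* **Hynd–Mawi [HM, Theorem 1.1].** Assume that a strict subsolution exists, that $\theta I\le D^2H\le\Theta I$, that $F$ and $f$ are Lipschitz in $x$, and that $F$ satisfies the Crandall–Ishii structure condition. Then $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$. If also $f\in W^{2,\infty}$ and *$F$ is independent of $x$*, then $u\in W^{2,\infty}_{\rm loc}$. They identify an obstruction to removing the last assumption by Bernstein's method.
* **Safdari [Sd, Theorem 1].** For any compact convex constraint set with $0$ in its interior, and compatible $C^{2,\alpha}$ boundary data, there is a solution in $W^{2,\infty}(\Omega)$. The operator must be $C^2$ and *the whole equation must be independent of $x$*.

Higher regularity is known for convex or concave solutions of special problems; see [SSh] and the recent paper [CQ].

### New results

We write $G=f-F$ and study the more general equation
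$$\max\{-G(D^2u,Du,x),\,H(Du,x)\}=0. \tag{1.2}$$
A continuous function $u$ is a viscosity solution if:

* $G\ge0$ and $H\le0$ on test functions touching $u$ from above;
* $G\le0$ on test functions that touch $u$ from below and have $H<0$ at the contact point.

**Hypothesis (G).** $G(X,p,x)$ is concave in $X$. For some $0<\lambda\le\Lambda$, $\alpha\in(0,1)$ and $\Upsilon>0$,
$$\lambda\operatorname{tr}N\le G(X+N,p,x)-G(X,p,x)\le\Lambda\operatorname{tr}N\quad(N\ge0),\qquad |G(0,p,x)|\le\Upsilon,$$
$$|G(X,p,x)-G(X,q,y)|\le\Upsilon\big(|x-y|^\alpha(1+|X|)+|p-q|\big).$$

**Theorem 1 (interior estimate).** *Assume (G) in $B_3$. Assume that, for some $\theta,\Theta>0$,*
$$\hat H(p,x):=H(p,x)-\tfrac\theta2|p|^2+\tfrac\Theta2|x|^2\quad\text{is convex on }\mathbb R^n\times B_3. \tag{1.3}$$
*Choose $P,P_1\ge1$ such that, for $x\in B_2$, we have $\{H(\cdot,x)\le0\}\subset\overline B_P$ and $H(\cdot,x)$ is $P_1$-Lipschitz on $\overline B_{P+1}$. Then every viscosity solution of (1.2) in $B_3$ satisfies*
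$$\|D^2u\|_{L^\infty(B_{1/2})}\le C(n,\lambda,\Lambda,\alpha,\Upsilon,\theta,\Theta,P,P_1).$$

By rescaling, solutions in any open set are $C^{1,1}_{\rm loc}$. So the $W^{2,\infty}_{\rm loc}$ conclusion of [HM] holds under weaker hypotheses than those used there for $W^{2,p}_{\rm loc}$.

Solutions are automatically Lipschitz. One may therefore truncate $G$ in $p$ and absorb dependence on $u$ into dependence on $x$. Thus Theorem 1 covers
$$\max\Big\{\sup_{i\in I}\big(-a_i\cdot D^2u+b_i\cdot Du+c_iu-f_i\big),\ |Du|-g\Big\}=0$$
for any index set $I$, uniformly elliptic $a_i$, coefficients bounded in $C^\alpha$, and $g\ge0$ with $g^2$ semiconcave. (Take $H=|p|^2-g^2$.)

**Theorem 2 (arbitrary convex constraints).** *Let $\Omega$ be a bounded $C^{2,\alpha}$ domain and $\varphi\in C^{2,\alpha}(\overline\Omega)$. Let $G=G(X,x)$ satisfy (G), and let $H:\mathbb R^n\to\mathbb R$ be any convex function. Suppose there are $\kappa>0$ and $\underline u\in C^2(\Omega)\cap\operatorname{Lip}(\overline\Omega)$ with $\underline u=\varphi$ on $\partial\Omega$ and*
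$$G(D^2\underline u(x),x)\ge\kappa,\qquad H<0\ \text{ on }B_\kappa(D\underline u(x))\qquad(x\in\Omega). \tag{1.4}$$
*Then (1.2) has a unique viscosity solution $u\in C(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$, and*
$$\|u\|_{C^{1,1}(\overline\Omega)}\le C\big(n,\lambda,\Lambda,\alpha,\Upsilon,\Omega,\kappa,\operatorname{Lip}\underline u,\|\varphi\|_{C^{2,\alpha}}\big).$$

The set $\{H\le0\}$ may have corners and flat faces, and it may be unbounded. When it is bounded, the hypothesis on $\underline u$ is the strict subsolution hypothesis of [HM], with a different $\kappa$. Theorem 2 does not contain all of [Sd], which allows lower-order terms and a weaker subsolution condition.

To my knowledge, the Hölder-data statements are new even for linear $F$. Section 6 shows that the main hypotheses cannot be dropped. In particular, uniform convexity of a compact constraint set is *necessary and sufficient* for purely interior $C^{1,1}$ regularity.

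### Method

We never differentiate the equation. As in Ishii–Lions [IL], we maximize a weighted second difference. The new step is to add to the two-point average a small multiple of an average over a much larger ball.

Averaging preserves the constraint, so at a maximum point the supersolution inequality is available. By Jensen's inequality, this one pointwise inequality forces $u$ to almost solve the *unconstrained* equation on the larger ball. The Evans–Krylov theorem then shows that doubling the step increases the weighted second difference, which is a contradiction.

## 2. Preliminaries

Write
$$S_hu(x)=\tfrac12\big(u(x+h)+u(x-h)\big)-u(x).$$
Let $u_\sigma$ be the convolution of $u$ with a standard radial mollifier supported in $B_\sigma$. Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. We write $v\in\mathcal P(A)$ if $v$ is continuous and $\mathcal M^-(D^2v)\le A$, $\mathcal M^+(D^2v)\ge-A$ in the viscosity sense.

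We use the Alexandrov–Bakelman–Pucci (ABP) estimate and the following standard results. The exponent $a\in(0,1)$ depends only on $n,\lambda,\Lambda$.

**(F1) Krylov–Safonov** [CC, Ch. 4]. If $v\in\mathcal P(A)$ in $B_R$, then $R^a[v]_{C^a(B_{R/2})}\le C(\|v\|_\infty+AR^2)$. If also $v\ge0$ and $\vartheta<1$, then $\sup_{B_{\vartheta R}}v\le C_\vartheta(\inf_{B_{\vartheta R}}v+AR^2)$.

**(F2) Evans–Krylov** [CC, Chs. 6, 9]. Let $G_0(X)$ be concave and uniformly elliptic. The Dirichlet problem for $G_0(D^2w)=0$ in $B_1$ with continuous data is solvable. Viscosity solutions are $C^2$ in $B_1$, and $\|w\|_{C^{2,a}(B_{1/2})}\le C(\|w\|_\infty+|G_0(0)|)$.

In the next two statements, $\Omega$ is a bounded $C^{2,\alpha}$ domain, $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, $x_0\in\partial\Omega$, and $\Omega_R=\Omega\cap B_R(x_0)$. The radius $R$ is at most a constant depending on $\Omega$. The function $W\in C(\overline{\Omega_R})$ vanishes on $\partial\Omega\cap B_R(x_0)$.

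**(F3) Krylov's boundary estimate** [K, SS]. Let $W\in\mathcal P(A)$ in $\Omega_R$ and put $N=R^{-2}\|W\|_\infty+A$. There is $m$ with $|m|\le CNR$ such that
$$|W(y)/\delta(y)-m|\le CNR\,(|y-x_0|/R)^a\quad\text{in }\Omega_{R/2}.$$

**(F4) Schauder estimates** [CC, Ch. 8], [Sf, SS, LWZ]. Let $G(X,x)$ satisfy (G). Viscosity solutions of $G(D^2v,x)=0$ are $C^2$ in the interior. If $W$ is a solution in $\Omega_R$, then
$$|W(y)-DW(x_0)\cdot(y-x_0)|\le C(R^{-2}\|W\|_\infty+1)|y-x_0|^2\quad\text{in }\Omega_{R/2}.$$

The next lemma combines the Hyers–Ulam argument [HU] with Harnack's inequality.

**Lemma 3.** *Let $v\in\mathcal P(A)$ near $\overline B_R(x)$, and suppose $S_kv(y)\le b$ whenever $y\pm k\in\overline B_R(x)$. Then there is an affine $L$ with $|v-L|\le C(b+AR^2)$ in $B_{R/2}(x)$.*

*Proof.* On a segment in $\overline B_R(x)$, subtract from $v$ its chord. Let $-m$ be the minimum of the difference, attained at $y$. Choosing $k$ so that $y+k$ is the nearer endpoint gives $b\ge S_kv(y)\ge m/2$. So $v$ lies above each of its chords minus $2b$.

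By Carathéodory's theorem and induction, the concave envelope of $v$ on $\overline B_R(x)$ is at most $v+2nb$. Let $L$ support this envelope at $x$. Then $L-v\ge0$ and $(L-v)(x)\le2nb$, and (F1) applies. ∎

Since $D^2v_\sigma=D^2(v-L)_\sigma$, taking $R=2\sigma\to0$ gives:
$$v\in\mathcal P(A)\text{ and, locally, }S_hv\le M|h|^2\text{ for small }h\quad\Longrightarrow\quad\|D^2v\|_\infty\le C(M+A). \tag{2.1}$$

## 3. The doubling estimate

Fix
$$b=\frac{\alpha a^2}{72n},\qquad \gamma=\frac{ab}2<\frac14 .$$
Given $0<r<d\le1$, put
$$\omega=r/d,\qquad \varepsilon=\omega^b,\qquad t=r/\varepsilon,\qquad s=\varepsilon^3,\qquad\sigma=t\varepsilon^{3/a}.$$
Then $\sigma\le r$, $st^2\le r^2$ and $t\le d\,\omega^{1/2}$. For $|k|\le2r$ define
$$T_ku(x)=\frac{1-s}2\big(u_\sigma(x+k)+u_\sigma(x-k)\big)+\frac s{|B_t|}\int_{B_t(x)}u_\sigma .$$
Thus $T_ku(x)=\int u(x+y)\,d\nu_k(y)$, where $\nu_k$ is an even probability measure with smooth density and
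$$\int|y|^2\,d\nu_k\le6r^2. \tag{3.1}$$

**Proposition 4.** *Assume (G). There are $\omega_0,C_0>0$, depending only on $n,\lambda,\Lambda,\alpha,\Upsilon$, with the following property. Let $\omega\le\omega_0$ and $Q\ge1$. Suppose that in $B_d(z_0)$ we have $u\in\mathcal P(Q)$, $G(D^2u,Du,x)\ge0$ in the viscosity sense, and*
$$S_ku(x)\le Q\max(|k|,r)^2\quad\text{whenever }x\pm k\in B_d(z_0).$$
*Put $E=C_0Qr^2\omega^{2\gamma}$. Then for $|x-z_0|\le d/2$ and $|k|\le2r$:*

*(a) $|T_ku(x)-u(x)-S_ku(x)|\le E$.*

*(b) If $G(D^2T_ku(x),DT_ku(x),x)\le Q\omega$, then $S_ku(x)\le\frac14S_{2k}u(x)+E$.*

*Proof.* **Step 1: rescaling.** For small $\omega_0$ we have $\overline B_{16t}(x)\subset B_d(z_0)$. By Lemma 3 and (F1), there is an affine $L$ such that
$$v(y)=\frac{(u-L)(x+ty)}{Qt^2}\qquad\text{satisfies}\qquad\|v\|_{C^a(\overline B_4)}\le C.$$
Put $\bar\sigma=\sigma/t=\varepsilon^{3/a}$ and $\bar k=k/t$, so that $|\bar k|\le2\varepsilon$. In $B_2$ we have
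$$|v_{\bar\sigma}-v|\le C\varepsilon^3,\qquad |Dv_{\bar\sigma}|+|D^2v_{\bar\sigma}|\le C\bar\sigma^{-2}. \tag{3.2}$$
The operator $T_k$ fixes affine functions, and $s=\varepsilon^3$. So the left side of (a) is at most $CQt^2\varepsilon^3$. This proves (a), because
$$t^2\varepsilon^3\le t^2\varepsilon^{2+a}=r^2\omega^{2\gamma}. \tag{3.3}$$

Define
$$\tilde G(X,p,y)=Q^{-1}G(QX,DL+Qtp,x+ty),\qquad G_0(X)=\tilde G(X,0,0),$$
and put $\eta=\omega^{\alpha/6}=\varepsilon^{12n/a^2}$. Then $\tilde G(D^2v,Dv,y)\ge0$ and $|G_0(0)|\le\Upsilon$. Since $t\le t^\alpha\le\eta^3$,
$$|\tilde G(X,p,y)-G_0(X)|\le C\eta^3(1+|X|+|p|)\qquad(|y|\le4). \tag{3.4}$$

**Step 2: the mollification is almost a subsolution of $G_0$.** Let $\mu=G_0(D^2v_{\bar\sigma})$ and $\beta=\eta^a\bar\sigma^{-2}$. We claim that
$$\mu\ge-C\beta\quad\text{in }B_2. \tag{3.5}$$

For $y\in B_3$ consider the sup-convolution
$$v^*(y)=\max_{|\xi|\le4}\big(v(\xi)-|\xi-y|^2/\eta^2\big).$$
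Maximizers satisfy $|\xi-y|\le C\eta<1$. Hence $0\le v^*-v\le C\eta^a$ and $|Dv^*|\le C/\eta$. Also $D^2v^*\ge-2\eta^{-2}I$.

At a point $y$ of twice differentiability, with $X=D^2v^*(y)$ and maximizer $\xi$, we have $\tilde G(X,Dv^*(y),\xi)\ge0$ [CIL, Lemma A.5]. If $|X|\ge C'\eta^{-2}$ with $C'$ large, the lower bound on $X$ gives $G_0(X)\ge\mathcal M^-(X)-\Upsilon\ge0$. Otherwise (3.4) gives $G_0(X)\ge-C\eta$.

The singular part of the Hessian of the semiconvex function $v^*$ is nonnegative. Ellipticity and Jensen's inequality therefore give $G_0(D^2(v^*)_{\bar\sigma})\ge-C\eta$ in $B_2$. Since $|D^2(v^*-v)_{\bar\sigma}|\le C\beta$, the claim follows.

**Step 3: the mollification is almost a solution.** Let $m$ be the probability measure with mass $(1-s)/2$ at each of $\pm\bar k$ and mass $s$ spread uniformly over $B_1$. Jensen's inequality, the hypothesis of (b), (3.2) and (3.4) give
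$$\int\mu\,dm\le G_0\Big(\int D^2v_{\bar\sigma}\,dm\Big)\le\omega+C\eta^3\bar\sigma^{-2}\le C\beta .$$
Together with (3.5), this yields $\int_{B_1}|\mu|\le C\beta/s$. As $|\mu|\le C\bar\sigma^{-2}$,
$$\int_{B_1}|\mu|^n\le C\eta^a\bar\sigma^{-2n}s^{-1}=C\varepsilon^{6n/a-3}\le C\varepsilon^{3n}.$$

Let $w$ solve $G_0(D^2w)=0$ in $B_1$ with $w=v_{\bar\sigma}$ on $\partial B_1$. The ABP estimate and (3.2) give $|v-w|\le C\varepsilon^3$ in $B_1$. By (F2), $v$ is then within $C\varepsilon^{2+a}$ of a quadratic polynomial on $\overline B_{4\varepsilon}$. The operator $S_{\bar k}-\frac14S_{2\bar k}$ annihilates quadratic polynomials, so
$$\big|S_{\bar k}v(0)-\tfrac14S_{2\bar k}v(0)\big|\le C\varepsilon^{2+a}.$$
Multiplying by $Qt^2$ and using (3.3) proves (b). ∎

We will combine (b) with an elementary inequality. Suppose $0<N(2h)\le4N(h)$ and $2|h|\le\zeta$, and let $\Xi(h)=N(h)\big(2-(|h|/\zeta)^\gamma\big)$. Then
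$$\Xi(h)-\tfrac14\Xi(2h)\ge(2^\gamma-1)N(h)(|h|/\zeta)^\gamma. \tag{3.6}$$
The gain here has exponent $\gamma$, while the error $E$ has exponent $2\gamma$.

## 4. Proof of Theorem 1

As a viscosity subsolution of $H\le0$, the function $u$ is $P$-Lipschitz in $B_2$ and satisfies $H(Du,x)\le0$ a.e. Let $\nu$ be an even, absolutely continuous probability measure with $x+\operatorname{supp}\nu\subset B_2$. Put $\bar p=\int Du(x+y)\,d\nu$. Jensen's inequality for $\hat H$ gives
$$H(\bar p,x)\le-\frac\theta2\int|Du(x+y)-\bar p|^2\,d\nu+\frac\Theta2\int|y|^2\,d\nu. \tag{4.1}$$

**Lemma 5.** *$u\in\mathcal P(A)$ in $B_1$, where $A$ depends only on the constants in Theorem 1.*

*Proof.* The inequality $\mathcal M^+(D^2u)\ge-\Upsilon$ is immediate. For the other one we transport test functions along characteristics. The path variations are those of the classical semiconcavity theory [CS].

Let $\mathcal L(v,x)=\max_p(p\cdot v-H(p,x))$, which is convex in $v$. The function
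$$\mathcal L(v,x)-\frac{|v|^2}{2\theta}-\frac\Theta2|x|^2=\max_p\Big(-\frac\theta2|p-v/\theta|^2-\hat H(p,x)\Big) \tag{4.2}$$
is concave in $(v,x)$, being a partial maximum of a jointly concave function. For a Lipschitz path $\xi$ in $B_2$ put $J(\xi,t)=\int_0^t\mathcal L(-\dot\xi,\xi)$. By (4.1), $H(Du_\sigma,x)\le\Theta\sigma^2/2$. Integrating along $\xi$ and letting $\sigma\to0$ gives
$$u(\xi(0))\le u(\xi(t))+J(\xi,t). \tag{4.3}$$

Let a quadratic polynomial $\phi$, with Hessian $X$, touch $u$ strictly from below at $y_0\in B_1$, on a closed ball $B'\subset B_1$ centered at $y_0$. It suffices to bound $\mathcal M^-(X)$.

Put $T=1/(2P_1)$. For $\epsilon>0$, maximize
$$\phi(\xi(0))-J(\xi,t)-u(\xi(t))+\epsilon t$$
over $t\in[0,T]$ and $P_1$-Lipschitz paths $\xi:[0,T]\to\mathbb R^n$ with $\xi(0)\in B'$. These paths stay in $B_{3/2}$. A maximizer exists, by compactness and the lower semicontinuity of $J$. Write $y=\xi(0)$ and $x=\xi(t)$. The maximum is nonnegative, so (4.3) gives $(u-\phi)(y)\le\epsilon T$. Hence $y\to y_0$ as $\epsilon\to0$. Take $\epsilon$ small enough that $y$ is interior to $B'$.

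*Case 1: $t<T$ for some such $\epsilon$.* By (4.2) there is a vector $q$ with
$$J(\xi+h,t)\le J(\xi,t)+q\cdot h+\tfrac{\Theta T}2|h|^2\quad\text{for small }h.$$
Comparison with the translated path $\xi+h$ gives
$$u(x+h)-u(x)\ge\chi(h):=\phi(y+h)-\phi(y)-q\cdot h-\tfrac{\Theta T}2|h|^2.$$
Thus $p=D\chi(0)$ satisfies $|p|\le P$. Choose $v\in\partial_pH(p,x)$. Then $|v|\le P_1$ and $H(p,x)=p\cdot v-\mathcal L(v,x)$.

For small $s>0$, follow $\xi+sv$ up to time $t$, and then move with velocity $-v$ for time $s$. This admissible path ends at $x$. Maximality gives
$$\chi(sv)-s\mathcal L(v,x)+\epsilon s\le o(s),$$
so $H(p,x)\le-\epsilon$. The supersolution inequality therefore applies: $G(X-\Theta TI,p,x)\le0$. Hence $\mathcal M^-(X)\le\Upsilon+n\Lambda\Theta T$.

*Case 2: $t=T$ for all small $\epsilon$.* Since the maximum is nonnegative, $u(x)+J(\xi,T)\le u(y)+\epsilon T$. Apply (4.3) to the paths $s\mapsto\xi(s)\pm(1-s/T)h$ and use (4.2). For small $h$ this gives
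$$S_hu(y)\le\epsilon T+\tfrac12\big((\theta T)^{-1}+\Theta T\big)|h|^2.$$
Let $\epsilon\to0$. Since $\frac12Xh\cdot h\le S_hu(y_0)$, we obtain $X\le((\theta T)^{-1}+\Theta T)I$. ∎

*Proof of Theorem 1.* Let $\zeta(x)=(1-|x|^2)/2$ and $\mathcal D=\{(x,h):0<|h|\le\zeta(x)\}$. Let $M\ge\max(1,A)$ be a large constant. Let $\tau\ge0$ be the least number such that
$$S_hu(x)\le\Xi(x,h):=\frac{M|h|^2+\tau|h|^{1/2}}{\zeta(x)}\Big(2-\Big(\frac{|h|}{\zeta(x)}\Big)^\gamma\Big)\quad\text{on }\mathcal D. \tag{4.4}$$
It is finite because $S_hu\le P|h|$. By (2.1), it suffices to show that $\tau=0$. Below, $c$ and $C$ do not depend on $M$ or $\tau$.

**Step 1: a contact point.** Suppose $\tau>0$. Because $S_hu\le P|h|$, a sequence in $\mathcal D$ along which the required value of $\tau$ approaches its supremum has $|h|$ bounded below, and hence also $\zeta(x)$. So equality holds in (4.4) at some $(z_0,h_0)\in\mathcal D$. Set
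$$r=|h_0|,\qquad d=\zeta(z_0)/2,\qquad Q=2(M+\tau r^{-3/2})/d.$$
Then $Qr^2/4\le S_{h_0}u(z_0)\le Pr$, and therefore
$$\omega=r/d\le2P/M,\qquad Qr^2/d\le4P\omega,\qquad 1\le1/d\le Q/M. \tag{4.5}$$
Thus $\omega$ is as small as we wish when $M$ is large. On $B_d(z_0)$ we have $d\le\zeta\le3d$, so (4.4) and Lemma 5 give the hypotheses of Proposition 4.

For $x\in B_d(z_0)$ and $r/2\le|k|\le2r$, direct computation gives
$$|D_x\Xi|\le CQr^2/d,\qquad|D_x^2\Xi|\le CQ\omega^2,\qquad|D_k\Xi|\ge(\tfrac12-\gamma)\,\Xi/|k|\ge cQr. \tag{4.6}$$

**Step 2: perturbation.** Maximize
$$\Phi(x,k)=T_ku(x)-u(x)-\Xi(x,k)-12E\Big(\frac{|x-z_0|^2}{d^2}+\frac{|k-h_0|^2}{r^2}\Big)$$
over $|x-z_0|\le d/2$ and $|k-h_0|\le r/2$. By Proposition 4(a), $\Phi(z_0,h_0)\ge-E$, while $\Phi\le-2E$ on the boundary. So the maximum is attained at an interior point $(z,k)$, and
$$S_ku(z)\ge\Xi(z,k)-2E. \tag{4.7}$$
Up to a constant, $\phi=T_ku-\Xi(\cdot,k)-12E|\cdot-z_0|^2/d^2$ touches $u$ from below at $z$.

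**Step 3: the constraint is inactive for $\phi$.** From $D_k\Phi(z,k)=0$ and (4.6),
$$|Du_\sigma(z+k)-Du_\sigma(z-k)|\ge cQr-CE/r\ge cQr/2$$
for small $\omega$. Put $\bar p=DT_ku(z)$. By Jensen's inequality,
$$\int|Du(z+y)-\bar p|^2\,d\nu_k\ge\frac{1-s}2\sum_\pm|Du_\sigma(z\pm k)-\bar p|^2\ge cQ^2r^2.$$
Also $|\bar p|\le P$ and $|D\phi(z)-\bar p|\le CQr^2/d\le1$. Hence (4.1), (3.1) and (4.5) give, for large $M$,
$$H(D\phi(z),z)\le-cQ^2r^2+3\Theta r^2+CQr^2/d\le Q^2r^2(-c+C/M)<0.$$

**Step 4: doubling.** It follows that $G(D^2\phi(z),D\phi(z),z)\le0$. By (4.6) and (G),
$$G(D^2T_ku(z),DT_ku(z),z)\le CQ\omega^2\le Q\omega.$$
Proposition 4(b), (4.7) and (4.4) now give $\Xi(z,k)-\frac14\Xi(z,2k)\le3E$. By (3.6),
$$cQr^2\omega^\gamma\le3C_0Qr^2\omega^{2\gamma}.$$
This is false for large $M$. Hence $\tau=0$. ∎

## 5. Proof of Theorem 2

We need a small-perturbation lemma in the style of Caffarelli [CC, Ch. 8] and Savin [Sv].

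**Lemma 6.** *There is $\epsilon_1=\epsilon_1(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $\tilde G(X,y)$ be continuous, concave in $X$ and uniformly elliptic, with*
$$|\tilde G(0,y)|\le\epsilon_1,\qquad|\tilde G(X,y)-\tilde G(X,0)|\le\epsilon_1(1+|X|).$$
*In $B_1$, let $v\in\mathcal P(\epsilon_1)$, $|v|\le1$ and $\tilde G(D^2v,y)\ge0$. Suppose $\tilde G(D^2\phi(y),y)\le0$ whenever $\phi$ touches $v$ from below at $y$ and $|D\phi(y)|<1/\epsilon_1$. Then $v$ is differentiable at $0$ and $|Dv(0)|<1/\epsilon_1$.*

*Proof.* By (F1) and stability, any sequence of such functions with $\epsilon_1\to0$ has a subsequence converging locally uniformly to a solution of $G_0(D^2w)=0$. Here $|w|\le1$, and $G_0$ is concave and uniformly elliptic with $G_0(0)=0$. By (F2), for a universal $C_*$,
$$|Dw(0)|\le C_*,\qquad|w(y)-w(0)-Dw(0)\cdot y|\le C_*|y|^2\quad\text{in }B_{1/2}.$$
Fix $\eta\le1/4$ with $2C_*\eta^2\le\eta^{3/2}$. It follows that, for small enough $\epsilon_1<1/(2C_*)$, there is an affine $L$ with $|DL|\le C_*$ and $|v-L|\le\eta^{3/2}$ in $B_\eta$.

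The function $\eta^{-3/2}(v-L)(\eta y)$ satisfies the same hypotheses, with operator $\eta^{1/2}\tilde G(\eta^{-1/2}X,\eta y)$. The condition on test gradients is preserved because $C_*+\eta^{1/2}/\epsilon_1<1/\epsilon_1$. Iterating gives differentiability at $0$, with $|Dv(0)|\le C_*\sum_{j\ge0}\eta^{j/2}\le2C_*$. ∎

Let $K=\{H\le0\}$. Since $H$ is convex and takes negative values, $\operatorname{int}K=\{H<0\}$. Let
$$\ell(v)=\sup_{p\in K}p\cdot v\in(-\infty,+\infty].$$
This function is sublinear and lower semicontinuous. In Steps 1–4, $u\in C(\overline\Omega)$ is any viscosity solution with boundary values $\varphi$. Constants depend only on the quantities listed in Theorem 2.

### Step 1. First-order bounds and a barrier

Sup-convolutions of $u$ have gradient in $K$ a.e. Mollifying them and passing to the limit gives $Du_\sigma\in K$. Hence, if the open segment $(x,y)$ lies in $\Omega$,
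$$u(y)-u(x)\le\ell(y-x),\qquad\underline u(y)-\underline u(x)\le\ell(y-x)-\kappa|y-x|. \tag{5.1}$$

Put $w=u-\underline u$. Then
$$c\,\delta\le w\le C_1\delta. \tag{5.2}$$
The upper bound follows from $\mathcal M^+(D^2(u-\varphi))\ge-C$, the usual exterior-ball barrier, and $|\varphi-\underline u|\le C\delta$. For the lower bound, fix $\chi\in C^2(\overline\Omega)$ with $\chi\ge\delta$ and $\chi=0$ on $\partial\Omega$. For small $c$, the function $\underline u+c\chi$ satisfies $G>0$ and $H<0$. So $u-\underline u-c\chi$ has no interior minimum.

We may assume $C_1\ge\kappa$. Put $c_0=\kappa/(4C_1)$. Let $x_0\in\partial\Omega$ have inner unit normal $\mathbf n$. Let $e$ be a unit vector with $e\cdot\mathbf n\ge c_0$ and $\ell(e)<\infty$.

By the implicit function theorem, there is a uniform $R_0$ such that each $x\in\overline\Omega\cap B_{R_0}(x_0)$ can be written as $x=\pi(x)+q(x)e$. Here $\pi(x)$ is the first point of $\partial\Omega$ reached from $x$ in the direction $-e$, and $\pi,q$ are uniformly bounded in $C^2$. Define
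$$\psi=\varphi\circ\pi+\ell(e)\,q.$$
By (5.1), in $\overline\Omega\cap B_{R_0}(x_0)$,
$$\begin{gathered}\psi-u\ge0,\qquad\psi-u=0\text{ on }\partial\Omega,\qquad\psi-u\text{ is nondecreasing in the direction }e,\\ \|\psi\|_{C^2}\le C(1+|\ell(e)|).\end{gathered} \tag{5.3}$$

### Step 2. The solution belongs to $\mathcal P(A)$ in $\Omega$

The idea of following rays to the boundary is familiar from the equivalence of gradient constraints with obstacle problems [BS, Sd].

Again $\mathcal M^+(D^2u)\ge-\Upsilon$ is immediate. Let a quadratic $\phi$, with Hessian $X$, touch $u$ strictly from below at $y_0\in\Omega$. Suppose that $\mathcal M^-(X)>\Upsilon$, so that $G(X,x)>0$ for every $x$. It suffices to prove $X\le CI$.

Let $B=\overline B_{\delta(y_0)/2}(y_0)$. We claim that some $y_1\in\partial B$ satisfies
$$u(y_0)-u(y_1)=\ell(y_0-y_1). \tag{5.4}$$

Let $B'\subset B$ be a closed ball about $y_0$ on which the contact is strict. Exhaust $\operatorname{int}K$ by increasing compact convex sets $K_j$, with support functions $\ell_j\uparrow\ell$. Let $(x_j,x_j')$ maximize
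$$\phi(x')-\ell_j(x'-x)-u(x)\quad\text{over }(x,x')\in B\times B'.$$
The maximum is nonnegative. Pass to a subsequence with limit $(\bar x,\bar x')$. For each fixed $i$, the inequality $\ell_j\ge\ell_i$ for $j\ge i$ gives $\phi(\bar x')\ge u(\bar x)+\ell_i(\bar x'-\bar x)$. Hence
$$\phi(\bar x')\ge u(\bar x)+\ell(\bar x'-\bar x)\ge u(\bar x').$$
So $\bar x'=y_0$, and (5.4) holds with $y_1=\bar x$.

Suppose $\bar x$ were interior to $B$. Then for large $j$ both maximizers are interior. Varying $x'$ gives $D\phi(x_j')\in\partial\ell_j(x_j'-x_j)\subset K_j\subset\operatorname{int}K$. Varying both points together shows that $\phi(\cdot+x_j'-x_j)$ touches $u$ from below at $x_j$, up to a constant. Thus $G(X,x_j)\le0$, a contradiction. The claim is proved.

By (5.1) and (5.4), $u(y_1+h)-u(y_1)\ge u(y_0+h)-u(y_0)$ for small $h$. So a quadratic with the same Hessian $X$ touches $u$ strictly from below at $y_1$. Repeating the construction gives such contact points $y_j$, with
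$$|y_j-y_{j+1}|=\delta(y_j)/2,\qquad u(y_j)-u(y_{j+1})=\ell(y_j-y_{j+1}).$$
By (5.1), $w(y_j)-w(y_{j+1})\ge\kappa|y_j-y_{j+1}|$. Hence the steps are summable and $y_j\to x_0\in\partial\Omega$. Summing, and using sublinearity and lower semicontinuity of $\ell$, we get
$$\kappa|y_j-x_0|\le w(y_j)\le C_1\delta(y_j),\qquad\ell(y_j-x_0)\le u(y_j)-u(x_0).$$

Fix a large $j$ and put $e=(y_j-x_0)/|y_j-x_0|$. The first inequality gives $e\cdot\mathbf n\ge c_0$. The second, with (5.2), gives $\ell(e)\le C$. Also $\ell(e)\ge-\operatorname{Lip}\underline u$. The barrier in (5.3) satisfies
$$\psi(y_j)=u(x_0)+\ell(y_j-x_0)\le u(y_j),$$
so it touches $u$ from above at $y_j$. Therefore $X\le D^2\psi(y_j)\le CI$.

### Step 3. A quadratic estimate at the boundary

Fix $x_0\in\partial\Omega$. We prove that, for some $p_0$ with $|p_0|\le C$,
$$|u(y)-u(x_0)-p_0\cdot(y-x_0)|\le C|y-x_0|^2\qquad(y\in\overline\Omega). \tag{5.5}$$

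Apply (F3) to $u-\varphi$ at a fixed radius, and let $m$ be the resulting number. Put
$$\hat\varphi=\varphi+m\delta,\qquad W=u-\hat\varphi,\qquad p_0=D\hat\varphi(x_0).$$
Near the boundary, $\hat\varphi$ is bounded in $C^{2,\alpha}$ and $W\in\mathcal P(C)$. Moreover $W/\delta\to0$ at $x_0$, so $u$ is differentiable at $x_0$ with gradient $p_0$. It suffices to show that $|W(y)|\le C|y-x_0|^2$ in $\Omega_{R_1}$, for a small uniform $R_1\le\min(1,\kappa/2)$.

Let
$$\rho=\min_{|e|=1}\big(\ell(e)-p_0\cdot e\big),\qquad\rho'=\min(\rho,R_1).$$
Applying (5.1) to $x_0+2t\mathbf n$ and $x_0+2t\mathbf n+te$, and letting $t\downarrow0$, shows that $\rho\in[0,\infty]$. Also $B_\rho(p_0)\subset\operatorname{int}K$.

**Scales above $\rho'$.** We claim that
$$|W|\le CR^2\quad\text{in }\Omega_R,\qquad\text{for }\rho'\le R\le R_1. \tag{5.6}$$
This is trivial if $\rho\ge R_1$. Otherwise let $e$ attain the minimum defining $\rho$.

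First, $e\cdot\mathbf n\ge c_0$. If not, the segment from $y=x_0+c_0t\mathbf n$ to $y-te$ lies in $\Omega$ for small $t>0$. Then (5.1) and (5.2) give
$$\kappa t/4\ge w(y)-w(y-te)\ge(\kappa-\rho)t-o(t),$$
which is impossible.

Since $|\ell(e)|\le|p_0|+\rho\le C$, (5.3) shows that $V=\psi-u$ is nonnegative and lies in $\mathcal P(C)$. It vanishes on $\partial\Omega$ and $\partial_eV(x_0)=\rho$. Hence $|DV(x_0)|\le\rho/c_0$.

Let $R'=9R/c_0^2$ and $z=x_0+R'\mathbf n$. If $R_1$ is small, then $B_{R'}(z)\subset\Omega_{R_0}$. The Hopf barrier in $B_{R'}(z)\setminus B_{R'/2}(z)$ gives
$$\inf_{B_{R'/2}(z)}V\le C\big(R'|DV(x_0)|+R'^2\big)\le CR^2.$$
For $y\in\Omega_R$ let $y'=y+(2R/c_0)e$. Then $(y'-x_0)\cdot\mathbf n\ge R$ and $|y'-x_0|\le3R/c_0$. It follows that $|y'-z|^2\le(1-c_0^2/9)R'^2$. Monotonicity in the direction $e$ and Harnack's inequality give
$$0\le V(y)\le V(y')\le CR^2.$$
Finally, $\psi-\hat\varphi$ vanishes at $x_0$ and has gradient $DV(x_0)$ there. So $|\psi-\hat\varphi|\le CR^2$ in $\Omega_R$, and (5.6) follows.

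**Scales below $\rho'$.** If $\rho=0$ we are done, so let $\rho>0$. By (5.6) and (F3) at radius $\rho'$,
$$|W(y)|\le C\rho'\delta(y)\,(|y-x_0|/\rho')^a\quad\text{in }\Omega_{\rho'/2}.$$
Let $\vartheta<1/4$ be small. For $y\in\Omega_{\vartheta\rho'}$ write $\delta=\delta(y)$ and $\mu=\delta/(\epsilon_1\rho')\le\vartheta/\epsilon_1$. For $\xi\in B_1$ define
$$v(\xi)=\frac{u(y+\delta\xi)-u(y)-\delta\,p_0\cdot\xi}{\epsilon_1\rho'\delta},\qquad\tilde G(X,\xi)=\mu\,G(X/\mu,y+\delta\xi).$$
On $B_\delta(y)$ we have $|W|\le C\vartheta^a\rho'\delta$ and $|D\hat\varphi-p_0|\le C\vartheta\rho'$. Thus $|v|\le C\vartheta^a/\epsilon_1$. Moreover,
$$v\in\mathcal P(\mu A),\qquad|\tilde G(0,\xi)|\le\mu\Upsilon,\qquad|\tilde G(X,\xi)-\tilde G(X,0)|\le\Upsilon\vartheta^\alpha(\mu+|X|).$$
Test gradients for $v$ of norm less than $1/\epsilon_1$ correspond to test gradients for $u$ in $B_{\rho'}(p_0)\subset\operatorname{int}K$.

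For a uniform small $\vartheta$, Lemma 6 therefore shows that $u$ is differentiable at $y$, with $Du(y)\in\operatorname{int}K$. This holds at every $y\in\Omega_{\vartheta\rho'}$, so $G(D^2u,x)=0$ there in the viscosity sense.

Apply (F4) to $W$ with the operator $G(X+D^2\hat\varphi(x),x)$, which satisfies (G) with a larger $\Upsilon$. Since $DW(x_0)=0$ and $|W|\le C\rho'^2$, we get $|W(y)|\le C|y-x_0|^2$ in $\Omega_{\vartheta\rho'/2}$. Together with (5.6), this proves (5.5).

### Step 4. The global estimate

Choose $C_2$ so that $\zeta=w/C_2$ satisfies $c_1\delta\le\zeta\le\min(\delta,1)$ for some $c_1>0$. Let $M\ge\max(1,A)$ be large. Let $\tau\ge0$ be least such that
$$S_hu(x)\le\Xi(x,h):=(M|h|^2+\tau)\Big(2-\Big(\frac{|h|}{\zeta(x)}\Big)^\gamma\Big)\qquad\text{for }0<|h|\le\zeta(x). \tag{5.7}$$
By (2.1), the estimate in Theorem 2 follows once $\tau=0$.

Suppose $\tau>0$. By uniform continuity of $u$, equality holds at some $(z_0,h_0)$. Put
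$$r=|h_0|,\qquad d=c_1\delta(z_0)/2,\qquad Q=2(M+\tau r^{-2}).$$
Applying (5.5) at a boundary point nearest to $z_0$ gives $Mr^2\le S_{h_0}u(z_0)\le Cd^2$. Thus $\omega=r/d\le CM^{-1/2}$. On $B_d(z_0)$ we have $d\le\zeta\le Cd$, so Proposition 4 applies for large $M$.

The quantity $\Xi(x,h_0)$ is a concave increasing function of $w(x)$. Its tangent line gives
$$\Xi(x,h_0)\le\hat\Xi(x):=\Xi(z_0,h_0)+m\big(w(x)-w(z_0)\big),\qquad\text{with slope }m\ge cQr^2\omega^\gamma/d.$$
Write $U=T_{h_0}u$, and maximize $U-u-\hat\Xi-12E|x-z_0|^2/d^2$ over $\overline B_{d/2}(z_0)$. By Proposition 4(a), this function is at least $-E$ at $z_0$ and at most $-2E$ on the boundary. So it has an interior maximum point $z$, and
$$S_{h_0}u(z)\ge\Xi(z,h_0)-2E. \tag{5.8}$$

Since $w=u-\underline u$, the $C^2$ function
$$\phi=\frac{U+m\underline u-12E|x-z_0|^2/d^2}{1+m}$$
touches $u$ from below at $z$, up to a constant. Its gradient is
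$$D\phi(z)=\frac1{1+m}DU(z)+\frac m{1+m}\big(D\underline u(z)-p'\big),\qquad|p'|\le\frac{12E}{md}\le C\omega^\gamma<\kappa.$$
Here $DU(z)\in K$ and $D\underline u(z)-p'\in\operatorname{int}K$. So $D\phi(z)\in\operatorname{int}K$, and hence $G(D^2\phi(z),z)\le0$.

Concavity of $G$ and (1.4) then give $G(D^2U(z)-24Ed^{-2}I,z)\le0$. Therefore $G(D^2U(z),z)\le CQ\omega^2\le Q\omega$. Now Proposition 4(b), (5.7), (5.8) and (3.6) yield
$$cQr^2\omega^\gamma\le\Xi(z,h_0)-\tfrac14\Xi(z,2h_0)\le3C_0Qr^2\omega^{2\gamma}.$$
This is false for large $M$. Hence $\tau=0$.

### Step 5. Existence and uniqueness

For $R>\operatorname{Lip}\underline u+\kappa$, replace $H$ by $\max\{H,|p|-R\}$. Condition (1.4) still holds. The continuous subsolutions with boundary values $\varphi$ form a nonempty equi-Lipschitz family. Their supremum $u$ is continuous, and it is a solution by Perron's argument [CIL, Lemmas 4.2 and 4.4]. Steps 1–4 give $\|u\|_{C^{1,1}}\le C$, independently of $R$. For $R>C$, this $u$ solves the original equation.

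Let $u$ and $v$ be two solutions. Both are $C^{1,1}$. Suppose that $(1-s)u+s\underline u-v$ has an interior maximum at $x_0$, for some $s\in(0,1)$. Then $Dv(x_0)\in\operatorname{int}K$. So $G(D^2v,x)=0$ near $x_0$, and $v$ is $C^2$ there by (F4). Test $u$ from above with $(v-s\underline u)/(1-s)$ and use concavity. This gives $G(D^2v(x_0),x_0)\ge s\kappa$, a contradiction.

Hence $(1-s)u+s\underline u\le v$. Letting $s\to0$ and exchanging $u$ and $v$ gives $u=v$. ∎

## 6. Sharpness

**Proposition 7.** *Let $H(p)$ be convex, with $\inf H<0$ and $K=\{H\le0\}$ compact. The following are equivalent.*

*(i) Every viscosity solution of $\max\{-\Delta u,H(Du)\}=0$, in every open set, is $C^{1,1}_{\rm loc}$.*

*(ii) $K=\{\tilde H\le0\}$ for some uniformly convex $\tilde H$.*

*Proof.* Under (ii), $\{\tilde H<0\}=\operatorname{int}K=\{H<0\}$. So $H$ and $\tilde H$ define the same solutions, and Theorem 1 gives (i).

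Conversely, the support function $\ell$ of $K$ is convex, and $\partial\ell(x)\subset\partial K$ for $x\ne0$. Hence $\ell$ is a solution in $\mathbb R^n\setminus\{0\}$. By (i) and homogeneity, $D^2\ell\le R\,D^2|x|$ there, for some $R$. Thus $R|x|-\ell$ is convex on segments avoiding $0$, and by continuity on all of $\mathbb R^n$. It is therefore the support function of a compact convex set $K'$.

Comparing support functions, $p\in K$ if and only if $p+K'\subset\overline B_R$. So (ii) holds with $\tilde H(p)=\max_{q\in K'}|p+q|^2-R^2$. ∎

**Boundary data.** In Theorem 2, data of class $C^{1,\beta}$ with $\beta<1$ do not give even interior $C^{1,1}$ regularity.

Let $H(p)=\max(|p_1|,|p_2|)-1$, and let $\Omega\subset\{x_2>0\}\subset\mathbb R^2$ be a smooth bounded domain containing $(-1,1)\times(0,1)$. Put $\varphi=\underline u=c|x|^{1+\beta}$, with $0\le\beta<1$ and $c>0$ so small that $|D\underline u|\le1/2$ in $\Omega$. Choose $\chi\in C_c^\infty((-1,1)^2)$ with
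$$\chi=x_2\text{ near }0,\qquad\chi(x_1,0)=0,\qquad|\chi_{x_1}|\le\tfrac12,\qquad|\chi_{x_2}|\le1.$$
A cutoff in $x_1$ times a suitable small function of $x_2$ will do. Let $F(X)=-\operatorname{tr}X$ and $f=1+\|\Delta\chi\|_\infty$.

Then $\underline u$ is a strict subsolution, and [HM, Theorem 1.1(i)] gives a unique solution $u$. The function $c|x_1|^{1+\beta}+\chi$ is a subsolution lying below $\varphi$ on $\partial\Omega$, so it lies below $u$ by the comparison principle of [HM]. The constraint gives $u\le\varphi(x_1,0)+x_2$. Hence
$$u=c|x_1|^{1+\beta}+x_2\quad\text{in }\Omega\text{ near }0.$$
This is not $C^{1,1}_{\rm loc}$. For $\beta=0$ it is not even $C^1$.

**The conclusion and the remaining hypotheses.**

* $C^{1,1}$ cannot be improved to $C^2$. The function equal to $(3-x_1^2)/2$ for $|x_1|\le1$ and to $2-|x_1|$ otherwise solves $\max\{-\Delta u-1,|Du|^2-1\}=0$.
* Hölder continuity of $f$ cannot be replaced by continuity. This already fails for Poisson's equation, with an inactive constraint.
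* Convexity of $F$ cannot be dropped in high dimensions, by the examples of [NV], again with an inactive constraint.

## References

[BS] H. Brezis, M. Sibony, Équivalence de deux inéquations variationnelles et applications, *Arch. Rational Mech. Anal.* 41 (1971).

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. AMS* 27 (1992).

[CQ] X. Chen, S. Qian, Regularity of concave singular control value functions, arXiv:2609.23028.

[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.

[E] L. C. Evans, A second order elliptic equation with gradient constraint, *Comm. PDE* 4 (1979).

[H] R. Hynd, Analysis of Hamilton–Jacobi–Bellman equations arising in stochastic singular control, *ESAIM COCV* 19 (2013).

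[HM] R. Hynd, H. Mawi, On Hamilton–Jacobi–Bellman equations with convex gradient constraints, *Interfaces Free Bound.* 18 (2016), 291–315; arXiv:1412.6202.

[HU] D. Hyers, S. Ulam, Approximately convex functions, *Proc. AMS* 3 (1952).

[IK] H. Ishii, S. Koike, Boundary regularity and uniqueness for an elliptic equation with gradient constraint, *Comm. PDE* 8 (1983).

[IL] H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990).

[K] N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, *Izv. Akad. Nauk SSSR Ser. Mat.* 47 (1983).

[LWZ] Y. Lian, L. Wang, K. Zhang, Pointwise regularity for fully nonlinear elliptic equations in general forms, arXiv:2012.00324.

[NV] N. Nadirashvili, S. Vlăduţ, Singular viscosity solutions to fully nonlinear elliptic equations, *J. Math. Pures Appl.* 89 (2008).

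[Sd] M. Safdari, Double obstacle problems and fully nonlinear PDE with non-strictly convex gradient constraints, *J. Differential Equations* 278 (2021); arXiv:1907.04683.

[Sf] M. V. Safonov, On the classical solution of nonlinear elliptic equations of second order, *Izv. Akad. Nauk SSSR Ser. Mat.* 52 (1988).

[SS] L. Silvestre, B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, *Comm. PDE* 39 (2014).

[SSh] H. M. Soner, S. Shreve, Regularity of the value function for a two-dimensional singular stochastic control problem, *SIAM J. Control Optim.* 27 (1989).

[Sv] O. Savin, Small perturbation solutions for elliptic equations, *Comm. PDE* 32 (2007).

[W] M. Wiegner, The $C^{1,1}$-character of solutions of second order elliptic equations with gradient constraint, *Comm. PDE* 6 (1981).

[Y] N. Yamada, The Hamilton–Jacobi–Bellman equation with a gradient constraint, *J. Differential Equations* 71 (1988).
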